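\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Finite Order Implies Simple Ribbon]{Finite Concordance Order Implies Simple Ribbon \protect\\ for Odd Pretzel Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smooth concordance order of every odd pretzel knot with no twist parameter equal to $\pm1$, for any number of strands and any ordering of the strands. Such a knot is either simple ribbon or of infinite order. The proof has two stages. First, a covering argument for lattices shows that the parameters of a knot of finite order cancel in pairs, with one left over. Next, a count of flat $U(3)$ connections on a definite 4-orbifold shows that the pairs can be chosen so that no two are interlaced. The second stage distinguishes mutants. It also proves that a large class of Montesinos knots, including many mutants of ribbon knots, have infinite order.
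\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A knot in $S^3$ is {\it slice} if it is the boundary of a smooth disk in $B^4$, and {\it ribbon} if the disk can be chosen without local maxima. The order of a knot $K$ in the smooth concordance group $\mathcal C$ is the least $n\geq1$ for which the connected sum of $n$ copies of $K$ is slice. Two old problems about $\mathcal C$ are to decide whether every slice knot is ribbon, as the Slice-Ribbon Conjecture predicts, and to find the elements of finite order. Greene and Jabuka \cite{GJ} solved both for odd, 3-stranded pretzel knots with no parameter $\pm1$. This paper removes the restriction on the number of strands.

The pretzel knot $P(p_1,\dots,p_m)$ is {\it odd} if $m$ and all the twist parameters $p_i$ are odd. It is {\it without single-twists} if $|p_i|\geq3$ for every $i$. A {\it canceling pair} consists of two parameters with sum zero, and a knot with no canceling pair is {\it 0-pair}. This terminology is taken from \cite{Bryant}.

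Deleting a cyclically adjacent canceling pair changes a pretzel knot by a ribbon concordance \cite[Proposition 2.1]{Lecuona}. An odd pretzel knot is {\it simple ribbon} if a sequence of such deletions reduces it to one strand. A 1-stranded pretzel knot is trivial, so simple ribbon knots are ribbon.

Permuting the parameters produces the {\it mutants} of a pretzel knot. Mutants have the same double branched cover and the same signature, and this is the main difficulty when there are more than three strands. For example, $P(3,5,-3,-5,7)$ is not simple ribbon, while its mutant $P(3,-3,5,-5,7)$ is. No invariant of the double branched cover alone can give any information about the order of the first knot.

Pretzel knots are the Montesinos knots $M(r_1,\dots,r_m)$ whose rational tangles have fractions $r_i=1/p_i$. We call a Montesinos knot {\it odd} if every $r_i$, in lowest terms, has odd denominator at least 3. Two of its tangles {\it cancel} if the sum of their fractions is an integer. Two pairs of tangles are {\it interlaced} if their members alternate in the cyclic order.

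\section{Results}\label{results}

Our starting point is the theorem of Bryant \cite{Bryant}, which builds on \cite{GJ} and on work of Long \cite{Long}: a slice, odd, 5-stranded pretzel knot without single-twists is a mutant of a simple ribbon knot. That paper leaves open the ordering of the strands, the case of more than five strands, and the concordance order of the knots with signature zero. Our main result settles all three for odd pretzel knots without single-twists.

\begin{theorem}\label{main}
Let $K_1,\dots,K_n$ be odd pretzel knots without single-twists that have the same twist parameters, possibly in different orders. Then $K_1\#\cdots\#K_n$ is slice if and only if every $K_s$ is simple ribbon.
\end{theorem}

\begin{corollary}\label{order}
An odd pretzel knot without single-twists is either simple ribbon or has infinite order in $\mathcal C$.
\end{corollary}

In particular these knots, and all their multiples, satisfy the Slice-Ribbon Conjecture. The knots themselves also satisfy the conjecture of Lecuona \cite{Lecuona} that a ribbon pretzel knot without single-twists is simple ribbon.

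Some related results should be mentioned. Lecuona \cite{Lecuona} treated sliceness of pretzel knots with an even parameter, up to mutation and outside an exceptional family. That family was eliminated in \cite{KLS,Saurabh}. Belousov and Stepaniuk \cite{BS} computed the Rasmussen invariant of every odd pretzel knot, which gives infinite order whenever it is nonzero but does not distinguish mutants. Herald, Kirk and Livingston \cite{HKL} used twisted Alexander polynomials to show that $P(3,5,-3,-5,7)$ is not slice. Infinite families of non-slice mutants of ribbon pretzels with four strands appear in \cite{Miller} for knots and in \cite{AKPR} for links.

The first half of the proof of Theorem \ref{main} concerns only the double branched cover.

\begin{theorem}\label{nopair}
Let $K$ be a 0-pair, odd pretzel knot without single-twists, with at least three strands and signature zero. Then no connected sum of $n\geq1$ copies of the double branched cover of $K$ bounds a smooth rational homology ball.
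\end{theorem}

The obstruction used here is that of Greene and Jabuka, which combines Donaldson's Diagonalization Theorem with the $d$-invariant. In \cite{GJ} and \cite{Bryant} it is applied by counting cosets. We instead construct particular cosets that violate it, which can be done uniformly in $n$ and in the number of strands.

The second half must see the ordering of the strands. Its input is that the lift of a slice knot to the double branched cover of the 4-ball is null-homotopic. Theorem \ref{extension} below produces many unitary representations of an orbifold group in which this lift is trivial. If two canceling pairs are interlaced, then one of these representations gives an impossible relation among $3\times3$ matrices. This argument applies to arbitrary rational tangles, and it yields:

\begin{theorem}\label{montesinos}
Let $K$ be an odd Montesinos knot with two interlaced pairs of canceling tangles. Suppose that for each of the two pairs there is a prime dividing the denominators of that pair and of no other tangle. Then $K$ has infinite order in $\mathcal C$.
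\end{theorem}

For instance, $M(\frac25,\frac37,-\frac25,-\frac37,\frac13)$ has infinite order although it is a mutant of a ribbon knot. We do not treat pretzel knots with single-twists or with an even parameter, and we do not determine all linear relations in $\mathcal C$ among odd pretzel knots.

\section{Plumbings and the Lifted Knot}\label{plumbings}

Let $K=M(r_1,\dots,r_m)$ be an odd Montesinos knot, and let $a_i$ be the denominator of $r_i$. The number $\hat e=\sum r_i$ is nonzero because $\det K\ne0$. After mirroring, we always assume $\hat e<0$.

We recall the standard description of the double branched cover $Y$ of $K$ \cite{Montesinos,NR}. It is Seifert fibered over a sphere $S$ with cone points of orders $a_1,\dots,a_m$, which lie in this cyclic order on an equator. The covering involution reverses the fibers and covers reflection in the equator. Moreover $Y$ bounds a positive definite star-shaped plumbing $P$. The central vertex has weight $-\sum\lfloor r_i\rfloor$, and the weights on the $i$th {\it arm} form the negative continued fraction expansion of $(r_i-\lfloor r_i\rfloor)^{-1}$. We orient $Y$ as $\partial P$.

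Collapsing the spheres of each arm to a point turns $P$ into the orbifold disk bundle over $S$ associated with $Y$. At the $i$th cone point the local model is $\C^2/\Z_{a_i}$, with weights $(1,q_i)$ for some $q_i$, and $S$ is the first coordinate axis. The local group is generated by a loop $x_i$ in $S$ around the cone point. If the $i$th and $j$th tangles cancel, then $a_i=a_j$ and $q_i\equiv-q_j$. Conjugating the second coordinate therefore gives
\begin{equation}\label{mirror}
\text{an orientation-reversing diffeomorphism of the two links taking $x_i$ to $x_j$.}
\end{equation}

Choose some of the arms, number them $1,\dots,l$ in cyclic order, and let $P^\circ$ be the complement of their spheres in $P$. The arms that were not chosen have simply connected neighborhoods, so
\begin{equation}\label{presentation}
\pi_1(P^\circ)=\langle x_1,\dots,x_l\mid x_i^{a_i}=1,\ x_1x_2\cdots x_l=1\rangle .
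\end{equation}
The map $\pi_1(Y)\to\pi_1(P^\circ)$ kills the fiber and the loops around the other cone points. Put
\[
y_i=x_i^{(a_i+1)/2},\qquad \gamma=y_1y_2\cdots y_l,
\]
so that $y_i^2=x_i$.

\begin{lemma}\label{lift}
With a suitable orientation, the lift $\widetilde K\subset Y$ of $K$ represents the conjugacy class of $\gamma^2$ in $\pi_1(P^\circ)$.
\end{lemma}

\begin{proof}
The knot $\widetilde K$ is the fixed set of the covering involution. Near an exceptional fiber, this involution is induced by complex conjugation on $(D^2\times S^1)/\Z_{a_i}$. Since $a_i$ is odd, its fixed set there is the image of $(D^2\cap\R)\times\{\pm1\}$. Thus $\widetilde K$ projects to a loop that runs twice around the equator, following the real axis in the uniformizing chart at each cone point.

Take the base point in the upper hemisphere. We use the generators for which passing above the $i$th cone point contributes $1$ and passing below it contributes $x_i$. Push the real axis off the origin of the chart along a lower half circle. In $S$ this path turns through the angle $a_i\pi$, so it is the passage below the cone point together with $(a_i-1)/2$ more full turns. It contributes $y_i$, and each trip around the equator contributes $\gamma$.
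\end{proof}

The following notation is used in the rest of the paper. Given odd Montesinos knots $K_1,\dots,K_n$ with $\hat e<0$, let $Y_s=\partial P_s$ be as above, and set
\[
Y=Y_1\#\cdots\#Y_n,\qquad P=P_1\natural\cdots\natural P_n .
\]
If $Y$ bounds a rational homology ball $W$, then $Z=P\cup_Y(-W)$ is a closed, positive definite 4-manifold, and $H_1(Z)$ is a quotient of $H_1(W)$.

When $K_1\#\cdots\#K_n$ is slice, we always take $W$ to be the double cover of $B^4$ branched along a slice disk. Then $W$ is a $\Z/2$-homology ball, and the lift of the connected sum bounds a disk in $W$. Suppose we remove from $Z$ some arms of $P_1$. Since $P_2,\dots,P_n$ are simply connected, Lemma \ref{lift} shows that
\begin{equation}\label{disk}
\gamma^2=1\quad\text{in the fundamental group of the complement of these arms in $Z$.}
\end{equation}

\section{The Lattice Embedding Condition and the Coset Condition}\label{conditions}

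Up to an overall sign, the signature of an odd pretzel knot is
\begin{equation}\label{signature}
\sum_i\sgn(p_i)-\sgn(\hat e);
\end{equation}
see \cite{Bryant}. So if the signature vanishes and $\hat e<0$, there are $k+1$ negative parameters and $k$ positive ones, for some $k$. The central vertex of the plumbing then has weight $k+1$. A positive parameter $d$ gives an arm with one vertex, of weight $d$. A negative parameter $-a$ gives a chain of $a-1$ vertices of weight 2.

Suppose that $K_1,\dots,K_n$ are knots of this kind, without single-twists and with the same parameters, and that $Y$ bounds a rational homology ball. Index the positive parameters of $K_s$ as $d_i$, $i\in I_s$, and the negative ones as $-a_j$, $j\in J_s$. Let $I$ and $J$ be the disjoint unions of the $I_s$ and of the $J_s$.

By Donaldson's theorem \cite{Donaldson}, $H_2(Z)/\mathrm{Tor}$ is the standard lattice $\Z^b$, where $b=b_2(P)=\sum_Ja_j$. It contains $H_2(P)$ with finite index. As in \cite{Lisca,GJ,Bryant}, the vertices of weight 2 force this embedding into a block form.

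A chain of weight 2 vertices of even length $a_j-1$ must embed, up to signs and order of the coordinates, as $e_1-e_2,\dots,e_{a_j-1}-e_{a_j}$. Call these $a_j$ coordinates the $j$th {\it block}. A vector orthogonal to the chain is constant on the block. Since $a_j\geq3$, different blocks are disjoint, and so they partition the $b$ coordinates.

The central vertex of $P_s$ restricts to $(c\pm1,c,\dots,c)$ on each of its $k+1$ blocks, and it has square $k+1$. Hence $c=0$ each time. After changing the signs of whole blocks, this vertex is the sum of the first basis vectors of the blocks in $J_s$.

Finally, the vertex of weight $d_i$ takes a constant value $u_{ij}$ on the $j$th block. Let $\eps_j$ be the standard basis of $\Z^J$, and set
\[
u_i=\sum_ju_{ij}\eps_j,\qquad \langle x,x'\rangle=\sum_ja_jx_jx'_j,\qquad \Lambda=\operatorname{span}_\Z\{u_i:i\in I\}\subset\Z^J .
\]
We refer to elements of $I$ as {\it rows} and to elements of $J$ as {\it columns}. Row $i$ {\it meets} column $j$ if $u_{ij}\ne0$. The remaining intersection numbers in $P$ give:

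\medskip
\noindent{\bf Lattice Embedding Condition.}
\begin{enumerate}
\item[(E1)] The $u_i$ are pairwise orthogonal, and $\langle u_i,u_i\rangle=d_i$.
\item[(E2)] The sum $\sum_{j\in J_s}u_{ij}$ is $1$ if $i\in I_s$, and is $0$ otherwise.
\end{enumerate}
\medskip

Next we recall the obstruction of Greene and Jabuka \cite{GJ}, which is called cubiquity in \cite{GO}. Ozsv\'ath and Szab\'o proved that the $d$-invariant is additive under connected sum and vanishes on Spin$^c$ structures that extend over $W$ \cite{OS1}. For a positive definite plumbing tree with at most one vertex of weight less than its valence, they proved that $d$ is the minimum of $(\xi^2-b_2)/4$ over the characteristic covectors $\xi$ inducing the given Spin$^c$ structure \cite{OS2}.

A vector $x\in\Z^b$ with odd entries comes from a Spin$^c$ structure on $Z$. By the facts just quoted, $x+2H_2(P)$ contains a vector of square $b$, and this vector must lie in $\{\pm1\}^b$. Summing its entries over each block gives:

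\medskip
\noindent{\bf Coset Condition.} For every $y\in\Z^J$ with odd entries, there are $\lambda\in\Lambda$ and $t\in\Z^n$ such that
\begin{equation}\label{coset1}
|y_j+2a_j\lambda_j+2t_s|\leq a_j\qquad\text{for all $s$ and all $j\in J_s$.}
\end{equation}
\medskip

Taking $y_j=2r_j-a_j-2a_jz^0_j$ gives a second form of this condition. For all $r,z^0\in\Z^J$, there are $z\in z^0+\Lambda$ and $t\in\Z^n$ such that
\begin{equation}\label{coset2}
0\leq r_j+t_s-a_jz_j\leq a_j\qquad\text{for all $s$ and all $j\in J_s$.}
\end{equation}

\section{Proof of Theorem \ref{nopair}}\label{sec:nopair}

Suppose that the theorem fails, and use the notation of Section \ref{conditions} with $K_1=\dots=K_n=K$. Then $k\geq1$, and no $d_i$ is equal to an $a_j$. By (E2), the integer $\sum_ju_{ij}^2$ is odd, and by (E1) it is not 1. Therefore
\begin{equation}\label{three}
\sum_ju_{ij}^2\geq3,\qquad\text{and}\qquad a_j<d_i\ \text{ whenever row $i$ meets column $j$.}
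\end{equation}
We first prove three lemmas that separate the $n$ summands from one another. After that we exhibit a violation of \eqref{coset2}.

\begin{lemma}\label{hall}
\begin{enumerate}
\item A nonempty set $R$ of rows meets more than $|R|$ columns.
\item If $i\in I_s$, $j\in J_s$ and $a_j<d_i$, then there is an injection $f\colon I_s\to J_s$ with $f(i)=j$ and $a_{f(h)}<d_h$ for all $h\in I_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the set of columns met by $R$. The rows are linearly independent, so $|C|\geq|R|$. If equality holds, they form an orthogonal basis of $\R^C$. Parseval's identity, applied to $\eps_j/a_j$ and to $\sum_C\eps_j/a_j$, then gives
\[
\frac1{a_j}=\sum_{i\in R}\frac{u_{ij}^2}{d_i}\quad(j\in C),\qquad\qquad \sum_{j\in C}\frac1{a_j}=\sum_{i\in R}\frac1{d_i}.
\]
These contradict \eqref{three}, which proves (1).

Sort the parameters of $K$ as $a_{(0)}\leq\dots\leq a_{(k)}$ and $d_{(1)}\leq\dots\leq d_{(k)}$. At least $nl$ rows have $d_i\leq d_{(l)}$. By (1) and \eqref{three}, more than $nl$ columns have $a_j<d_{(l)}$. All $n$ summands have the same parameters, so $a_{(l)}<d_{(l)}$ for $1\leq l\leq k$.

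Now delete $i$ from $I_s$ and $j$ from $J_s$. The $l$th smallest remaining $a$ is at most $a_{(l)}$, and the $l$th smallest remaining $d$ is at least $d_{(l)}$. Matching them in order proves (2).
\end{proof}

\begin{lemma}\label{estimate}
Let $a\geq3$, $d\geq a+2$, $z$, $\mu$ and $T$ be integers. Put $\delta=1$ if $z$ is even and $\delta=0$ if $z$ is odd, and assume $|az+\delta+T|\leq a$. Put $\tau=T+1$ if $T>0$, and $\tau=T$ otherwise. Then
\[
(d\mu^2+2\tau\mu)-(az^2+2\tau z)\ \geq\
\begin{cases}
0&\text{$\mu$ even, $z$ even,}\\
-a&\text{$\mu$ even, $z$ odd,}\\
d-a&\text{$\mu$ odd, $z$ odd,}\\
d-2a-2&\text{$\mu$ odd, $z$ even.}
\end{cases}
\]
\end{lemma}

\begin{proof}
With $\nu=\mu-z$, the left side is $(d-a)\mu^2+Q$, where $Q=a\nu^2+2\nu(az+\tau)$. If $|az+\tau|\leq a$, then $Q\geq0$ for even $\nu$ and $Q\geq-a$ for odd $\nu$. All four bounds follow.

Otherwise there are two possibilities. Either $T>0$, $z$ is odd and $az+\tau=a+1$, in which case $z<0$; or $T\leq0$, $z$ is even and $az+\tau=-a-1$, in which case $z\geq0$. Negating $z$, $\mu$ and $\tau$ in the first case, we may assume that $z\geq0$ and $Q=a\nu^2-2\nu(a+1)$.

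This is negative only for $\nu=1$, where $Q=-a-2$, and for $\nu=2$, where $Q=-4$. So the previous bounds on $Q$ fail by at most 4, and only when $\mu=z+\nu\geq1$. If $\mu\geq2$, then $(d-a)\mu^2\geq(d-a)+6$, which makes up the loss. If $\mu=1$, then $z=0$ and the left side equals $d-2a-2$.
\end{proof}

\begin{lemma}\label{separate}
If $i\in I_s$ and $i'\in I_{s'}$ with $s\neq s'$, then no column is met by both $i$ and $i'$.
\end{lemma}

\begin{proof}
Suppose that the set $O$ of columns met by both rows is nonempty. By orthogonality, $|O|\geq2$. Assume $d_i\geq d_{i'}$, and put $c_j=u_{ij}^2+u_{i'j}^2$. We claim that there are $j_1\in J_s$ and $j_2\in J_{s'}$ with
\[
c_{j_1},c_{j_2}\geq1,\qquad a_{j_1}<d_i,\qquad a_{j_2}<d_{i'},\qquad O\not\subset\{j_1,j_2\}.
\]
By (E2) we can take $j_1\in J_s$ met by $i$, and $j_2\in J_{s'}$ met by $i'$. These work unless $O=\{j_1,j_2\}$. In that case $i'$ meets $j_1$, so by (E2) it meets a second column $j\in J_s$. We have $a_j<d_{i'}\leq d_i$, and replacing $j_1$ by $j$ proves the claim.

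By Lemma \ref{hall} there is an injection $f\colon I\to J$ that preserves the summands, takes $i$ to $j_1$ and $i'$ to $j_2$, and satisfies $a_{f(h)}<d_h$ for all $h$. The parameters are odd, so in fact $d_h\geq a_{f(h)}+2$.

Let $\delta_j=1$ if $c_j$ is even and $\delta_j=0$ otherwise. Apply \eqref{coset1} to the odd integers $y_j=a_j(u_{ij}+u_{i'j})+\delta_j$, and write
\[
z=u_i+u_{i'}+2\lambda=\sum_h\mu_hu_h .
\]
Then $z_j\equiv c_j\pmod 2$, and $\mu_h$ is odd exactly for $h=i,i'$. For $j\in J_q$ we have $|a_jz_j+\delta_j+2t_q|\leq a_j$. Define $\tau_q$ from $T=2t_q$ as in Lemma \ref{estimate}. Condition (E1) gives $\sum d_h\mu_h^2=\sum a_jz_j^2$, and (E2) gives $\sum_{I_q}\mu_h=\sum_{J_q}z_j$. Hence
\[
0=\sum_{q=1}^n\Big(\sum_{h\in I_q}(d_h\mu_h^2+2\tau_q\mu_h)-\sum_{j\in J_q}(a_jz_j^2+2\tau_qz_j)\Big).
\]

Apply Lemma \ref{estimate} to each pair $(h,f(h))$, and apply it with $\mu=0$ to each column outside the image of $f$. Let $E$ be the set of those $j\in\{j_1,j_2\}$ for which $c_j$ is even. Since $d_i+d_{i'}=\sum a_jc_j$, we obtain
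\[
0\ \geq\ d_i+d_{i'}-\sum_{c_j\text{ odd}}a_j-\sum_{j\in E}(2a_j+2)
\ =\ \sum_j2\lfloor c_j/2\rfloor a_j-\sum_{j\in E}(2a_j+2).
\]
Every column in $E\cup O$ has $c_j\geq2$, and some column $j$ of $O$ is not in $E$. The right side is therefore at least $2a_j-4>0$, a contradiction.
\end{proof}

Let $C_s$ be the set of columns met by the rows of $I_s$. These sets are disjoint by Lemma \ref{separate}, and each has at least $k+1$ elements by Lemma \ref{hall}. So they partition $J$, and $|C_s|=k+1$. Up to sign there is then a unique primitive integral linear form $\ell_s$ in the coordinates of $C_s$ that vanishes on $\Lambda$.

\begin{lemma}\label{forms}
With the right choice of sign, $\ell_s$ has nonnegative coefficients. Its support has at least two elements and lies in a single $J_{s'}$. If $C_s\neq J_s$, this support is $C_s\setminus J_s$. Every $J_{s'}$ contains the support of some $\ell_s$.
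\end{lemma}

\begin{proof}
Put $w_s=\sum_{j\in J_s}\eps_j/a_j-\sum_{i\in I_s}u_i/d_i$. By (E1) and (E2), this vector is orthogonal to $\Lambda$. It is nonzero, because its coordinates on $J_s$ add up to $-\hat e$.

If $C_s$ meets $J_{s'}$ for some $s'\neq s$, then (E2) shows that $\ell_s$ is the sum of the coordinates in $C_s\cap J_{s'}$. In particular there is only one such $s'$. Otherwise $C_s=J_s$, and $\ell_s$ is a multiple of $\langle w_s,\cdot\,\rangle$. Bessel's inequality for $\eps_j/a_j$ shows that the $j$th coordinate of $w_s$ satisfies
\[
\frac1{a_j}-\sum_{i\in I_s}\frac{u_{ij}}{d_i}\ \geq\ \sum_{i\in I_s}\frac{u_{ij}^2-u_{ij}}{d_i}\ \geq\ 0 .
\]
(Inequalities of this type are used in \cite{IM}.) The support of $\ell_s$ cannot be a single column, since every column of $C_s$ is met by a row.

Finally, if $J_{s'}$ contained no support, then $\eps_j\in\Lambda\otimes\Q$ for all $j\in J_{s'}$. This would give $w_{s'}\in\Lambda\otimes\Q$, which is impossible.
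\end{proof}

Call a column {\it null} if it lies in the support of no $\ell_s$. There are two cases.

\medskip
\noindent{\bf Case 1:} There is a null column $j_0$.

Any null column $j\in C_s$ lies in $J_s$, by Lemma \ref{forms}, and it satisfies
\[
\eps_j=\sum_{i\in I_s}\frac{a_ju_{ij}}{d_i}\,u_i .
\]
Comparing the $j$th coordinate with the sum of the coordinates over $J_s$ gives $\sum_i(u_{ij}^2-u_{ij})/d_i=0$. So every entry of a null column is 0 or 1. Reading the same equation in a second null column now shows that no row meets two null columns.

In the support of each $\ell_s$, choose one column $j$ and put $r_j=a_j-1$. Put $r_j=1$ for all other columns. Let $z\in\eps_{j_0}+\Lambda$ and $t$ satisfy \eqref{coset2}. Note that $\ell_s(z)=0$ for every $s$.

If $t_{s'}\geq0$ then $z_j\geq0$ for all $j\in J_{s'}$, and if $t_{s'}\leq0$ then $z_j\leq0$ for all $j\in J_{s'}$. By Lemma \ref{forms}, it follows that $z$ vanishes on the support of every $\ell_s$. Each $J_{s'}$ contains such a support, and in it there is a column with $r_j=a_j-1$ and a column with $r_j=1$. Thus \eqref{coset2} forces $|t_{s'}|\leq1$. Since $a_j\geq3$, we conclude that $z_j\in\{0,-1\}$ for every null column.

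The vector $x=\eps_{j_0}-z$ lies in $\Lambda$, is supported on null columns, and has $x_{j_0}\in\{1,2\}$. Let $i$ be a row that meets $j_0$. The coefficient of $u_i$ in $x$ is
\[
\langle x,u_i\rangle/d_i=a_{j_0}x_{j_0}/d_i .
\]
This is not an integer, because $d_i$ is odd and greater than $a_{j_0}$. We have a contradiction.

\medskip
\noindent{\bf Case 2:} There is no null column.

The set $C_1\cap J_1$ is nonempty by (E2). So Lemma \ref{forms} gives $C_1=J_1$, and all coefficients of $\ell_1$ are positive. By (E2) they are not all equal to 1. Choose a column $j_0$ whose coefficient is at least 2. Put $r_{j_0}=1$, and put $r_j=a_j-1$ for all other columns. Choose $z^0$ with $\ell_1(z^0)=-1$, and let $z$ and $t$ satisfy \eqref{coset2}. Then $\ell_1(z)=-1$.

If $t_1\geq0$, then $z\geq0$ on $J_1$, so $\ell_1(z)\geq0$. If $t_1=-1$, then $z_j=0$ for $j\in J_1\setminus\{j_0\}$, so $\ell_1(z)$ is a multiple of the coefficient of $j_0$. If $t_1\leq-2$, then $z\leq0$ on $J_1$ and $z_{j_0}\leq-1$, so $\ell_1(z)\leq-2$. Each possibility is a contradiction, and Theorem \ref{nopair} is proved. \qed

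\section{Flat Connections and the Interlacing Condition}\label{flat}

In this section $K_1,\dots,K_n$ are odd Montesinos knots with $\hat e<0$, their connected sum is slice, and $Z=P\cup(-W)$ is as in Section \ref{plumbings}.

Choose $m$ disjoint pairs of arms, each pair coming from two canceling tangles with denominator $a_i$. Collapse these $2m$ arms to get a positive definite orbifold $X$. Let $X^\circ$ be the complement of the cone points, and put $\pi=\pi_1(X^\circ)$. Write $x_i,x_i'\in\pi$ for the generators of the local groups of the $i$th pair. The group $H_1(X^\circ)$ has finite odd order, since its quotient by the local groups is $H_1(Z)$.

Fix a divisor $n_i$ of each $a_i$. A character $\chi\colon\pi\to U(1)$ is {\it admissible} if $\chi(x_i)$ and $\chi(x_i')$ are $n_i$th roots of unity for every $i$.

\begin{theorem}\label{extension}
Assume that $\chi(x_ix_i')=1$ for every admissible $\chi$ and every $i$. Let $\gamma\in\pi$ satisfy $\gamma^2=1$. Let $\rho_0\colon\pi\to U(N)$ be a sum of admissible characters, and for each $i$ let $U_i\in U(N)$ be any matrix conjugate to $\rho_0(x_i)$. Then there is a representation $\rho\colon\pi\to U(N)$ such that
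\begin{equation}\label{prescribed}
\rho(x_i)=U_i,\qquad\rho(x_i')\text{ is conjugate to }U_i^{-1},\qquad\rho(\gamma)=1 .
\end{equation}
If every $U_i$ is diagonal, then $\rho$ can be taken to be diagonal.
\end{theorem}

The proof is a degree argument in the spirit of Gerstenhaber and Rothaus \cite{GR}. The relations of the group are replaced by the self-duality equation, in the orbifold setting of Fintushel and Stern \cite{FS}.

We use the following standard notion \cite{Smale}. Consider a smooth Fredholm section of a Hilbert bundle, and a compact open subset $\mathcal Z$ of its zero set along which the index is zero. The {\it degree} of $\mathcal Z$ is the number modulo 2 of zeros near $\mathcal Z$ of a small generic perturbation. It is zero if $\mathcal Z$ is empty, and it is constant in a connected family for which the union of the sets $\mathcal Z$ is compact and open in the total zero set.

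\begin{lemma}\label{involution}
Suppose that the section is equivariant under an involution $\iota$ preserving $\mathcal Z$. Suppose also that its restriction to the fixed submanifold, viewed as a section of the invariant subbundle, has index zero along $\mathcal Z^\iota$. Then $\mathcal Z$ and $\mathcal Z^\iota$ have the same degree.
\end{lemma}

\begin{proof}
Call the section $\Phi$. Choose finitely many sections $\phi_1,\dots,\phi_l$, each invariant or anti-invariant, that span the cokernel of the linearization of $\Phi$ at every point of $\mathcal Z$. Near $\mathcal Z\times\{0\}$, the solutions $(A,v)$ of $\Phi(A)=\sum v_h\phi_h(A)$ form an $l$-manifold $V$ with an involution. The projection $f\colon V\to\R^l$ is equivariant, and the two degrees in question are those of $f$ and of $f^\iota\colon V^\iota\to(\R^l)^\iota$.

By hypothesis, the normal bundle of $V^\iota$ has the same rank as the $(-1)$-eigenspace of $\R^l$. Perturb $f$ equivariantly so that $f^\iota$ is transverse to zero. Near each zero of $f^\iota$, add a small linear map from the normal space to the $(-1)$-eigenspace, making it a nondegenerate zero of $f$. Finally, perturb $f$ to be transverse where $\iota$ acts freely. The zeros off $V^\iota$ now occur in pairs.
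\end{proof}

\noindent{\bf Proof of Theorem \ref{extension}.}
Let $U=(U_1,\dots,U_m)$ be any tuple in $U(N)$ with $U_i^{n_i}=1$. Let $C_i$ be the conjugacy class of $U_i$, and let $\mathcal Z(U)$ be the set of representations satisfying \eqref{prescribed}. We first assign a degree to $\mathcal Z(U)$.

Fix an orbifold metric on $X$ and a smooth base point $o$. Consider the Hermitian orbifold bundles $E$ of rank $N$ that admit a flat connection and whose isotropy at the $i$th pair of cone points lies in $C_i$ and $C_i^{-1}$. Let $\mathcal B$ be the space of isomorphism classes of triples consisting of such a bundle, a unitary connection $A$ in a high Sobolev class, and a unitary frame of $E_o$. Because of the frame, the gauge group acts freely and $\mathcal B$ is a Hilbert manifold. The anti-self-dual part $F_A^-$ of the curvature is a Fredholm section of a Hilbert bundle over $\mathcal B$; see \cite{FS} and \cite[Chapters 4 and 5]{DK}.

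Since $E$ admits a flat connection, the Chern--Weil formula gives $\|F_A^+\|_{L^2}=\|F_A^-\|_{L^2}$ for every $A$. The zeros of $F^-$ are therefore exactly the flat connections. Holonomy identifies the zero set with an open and closed subset of the compact space $\Hom(\pi,U(N))$. The condition $\rho(\gamma)=1$ is also open and closed, because $\gamma^2=1$.

Parallel transport of the isotropy action to $o$, along the path used to define $x_i$, gives a smooth map $h_i\colon\mathcal B\to C_i$. At a flat connection, $h_i=\rho(x_i)$. Thus $\mathcal Z(U)$ is a compact open subset of the solution set of the Fredholm system
\begin{equation}\label{system}
F_A^-=0,\qquad h_i(A)=U_i\quad(1\leq i\leq m).
\end{equation}

We claim that \eqref{system} has index zero. Let $\mathfrak g$ be the adjoint local system of a solution, of real rank $N^2$. Let $h^0,h^1,h^\pm$ be its Betti numbers on $X$, and put $\beta=b_2(X)$. The space $X^\circ$ has Euler characteristic $2+\beta-2m$. At each point of the $i$th pair, the subspace of $\mathfrak g$ fixed by the local group has dimension $N^2-\dim C_i$. The twisted Euler characteristic of $X$ is therefore
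\[
2h^0-2h^1+h^++h^-=N^2(2+\beta-2m)+2\sum_i(N^2-\dim C_i).
\]

By \cite[Theorem 2.4]{APS}, the twisted signature $h^+-h^-$ differs from $N^2\sigma(X^\circ)=N^2\beta$ by the sum of the rho invariants of $\mathfrak g$ on the links of the cone points. The matrices $U_i$ and $U_i^{-1}$ have isomorphic real adjoint representations. So by \eqref{mirror} the rho invariants cancel in pairs, and $h^+-h^-=N^2\beta$. Subtracting, we find
\[
h^1-h^0-h^-=\sum_i\dim C_i-N^2 .
\]
The frame adds $N^2$ to this index, and the equations $h_i=U_i$ subtract $\sum\dim C_i$. This proves the claim.

Write $D(U)\in\Z/2$ for the degree of $\mathcal Z(U)$. Since $\prod C_i$ is connected,
\begin{equation}\label{constant}
\text{$D(U)$ depends only on the conjugacy classes $C_1,\dots,C_m$.}
\end{equation}

When $N=1$, every solution is nondegenerate, because $b_1(X)=b^-(X)=0$. Every character kills $\gamma$, because $H_1(X^\circ)$ has odd order. If $\mathcal Z(U)$ is nonempty, it is a coset of a subgroup of $\Hom(\pi,U(1))$, so it has odd cardinality. Hence $D(U)=1$ exactly when some admissible character satisfies $\chi(x_i)=U_i$ for all $i$.

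Now let $N>1$ and suppose that each $U_i$ is diagonal. Write $U_i=U_i'\oplus U_i''$, with blocks of sizes $N-1$ and $1$. Changing the frame by $\diag(1,\dots,1,-1)$ is an involution $\iota$ of the system \eqref{system}. Its fixed points in $\mathcal B$ are the connections that split as a direct sum compatibly with the frame.

A fixed point in $\mathcal Z(U)$ has the form $\rho'\oplus\chi$, and $\chi$ is admissible. By hypothesis $\chi(x_i')=(U_i'')^{-1}$, and so $\rho'(x_i')$ is conjugate to $(U_i')^{-1}$. Thus $\mathcal Z(U)^\iota=\mathcal Z(U')\times\mathcal Z(U'')$. Near this set, the fixed system is the product of the systems for $U'$ and $U''$, and it has index zero. Lemma \ref{involution} gives
\[
D(U)=D(U')D(U'').
\]

By induction, a diagonal tuple $U$ has $D(U)=1$ if and only if $\mathcal Z(U)$ contains a diagonal representation. In particular, the tuple $(\rho_0(x_i))$ has degree 1. Both assertions of the theorem now follow from \eqref{constant}. \qed

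\medskip

We apply this to two interlaced pairs of canceling tangles of $K_1$. Number the four arms $1,2,3,4$ in cyclic order, so that the pairs are $\{1,3\}$ and $\{2,4\}$. Let $x_1,\dots,x_4$ be the generators in \eqref{presentation}.

\medskip
\noindent{\bf Interlacing Condition.} There are no divisors $n_1>1$ of $a_1$ and $n_2>1$ of $a_2$ for which the set of values $(\chi(x_1),\dots,\chi(x_4))$ of the admissible characters is exactly
\[
\{(\alpha,\beta,\alpha^{-1},\beta^{-1}):\alpha^{n_1}=\beta^{n_2}=1\}.
\]

\begin{proof}
Suppose that there are such divisors. They are odd, so both are at least 3. Let $\zeta$ and $\omega$ be primitive roots of unity of orders $n_1$ and $n_2$. Let $u=\diag(1,\zeta,\zeta^2)$. Let $v\in U(3)$ multiply the vector $(1,1,1)$ by $\omega$ and fix its orthogonal complement.

A subspace invariant under $u$ is a coordinate subspace. A subspace invariant under $v$ either contains $(1,1,1)$ or is orthogonal to it. So $u$ and $v$ have no common invariant subspace other than $0$ and $\C^3$.

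By \eqref{disk}, Theorem \ref{extension} applies with $\gamma=y_1y_2y_3y_4$, $U_1=u^2$ and $U_2=v^2$. Denote the matrices $\rho(y_i)$ again by $y_i$. Then $y_1=u$, $y_2=v$, the matrix $y_4$ is conjugate to $v^{-1}$, and
\[
y_1y_2y_3y_4=1,\qquad y_1^2y_2^2y_3^2y_4^2=1 .
\]
Put $g=y_1y_2$ and $c=y_4y_1$. The first relation says that $y_3y_4=g^{-1}$. Hence
\[
y_1^2y_2^2=y_1gy_1^{-1}g,\qquad y_3^2y_4^2=g^{-1}y_4^{-1}g^{-1}y_4,
\]
and the second relation says that $c$ commutes with $g$. Also $c\neq g$, since $\det y_4=\omega^{-1}\neq\omega=\det y_2$.

The matrices $R=g-u=u(y_2-1)$ and $R'=c-u=(y_4-1)u$ have rank one. Their difference $R-R'=g-c$ is nonzero and commutes with $g$, so its image and kernel are invariant under $g$.

If $R$ and $R'$ have the same image, then this line is the image of $g-c$, and it is invariant under both $g$ and $R$. If they have different images, then $\ker(g-c)=\ker R\cap\ker R'$ is a nonzero proper subspace invariant under both $g$ and $R$. Either way we obtain a nonzero proper subspace invariant under $u=g-R$ and $v=u^{-1}g$. This is a contradiction.
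\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

A connected sum of ribbon knots is slice, so only the converse needs proof. Suppose that $K_1\#\cdots\#K_n$ is slice. The summands have equal signatures, which must therefore vanish. After mirroring all of them, we may assume $\hat e<0$.

Delete canceling pairs from the list of parameters until none are left, and call the resulting knot $K_0$. It has the same value of $\hat e$, and by \eqref{signature} it has signature zero. It is concordant to a mutant of each $K_s$. So the sum of $n$ copies of its double branched cover is rational homology cobordant to $Y$, and it bounds a rational homology ball.

By Theorem \ref{nopair}, $K_0$ has one strand, and its parameter is negative. In the notation of Section \ref{conditions}, this means that for each $s$,
\begin{equation}\label{balanced}
\text{the list $(a_j)_{j\in J_s}$ consists of the list $(d_i)_{i\in I_s}$ and one more entry.}
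\end{equation}

\begin{lemma}\label{matching}
For every $i\in I_s$ there is a $j\in J_s$ with $u_i=\eps_j$.
\end{lemma}

\begin{proof}
Call a row {\it standard} if it has this form. If $u_i=\eps_j$, then $d_i=a_j$, and by (E1) no other row meets column $j$.

Suppose that some row is not standard, and choose such a row $i$ with $d_i$ least. By (E2), $u_i$ is not of the form $\pm\eps_j$, so it meets only columns with $a_j<d_i$. All rows $h$ with $d_h<d_i$ are standard. By \eqref{balanced}, they occupy all but at most one of the columns with $a_j<d_i$ in each summand. So row $i$ meets at most one column of each summand. Then (E2) shows that it is standard after all.
\end{proof}

For the first summand, Lemma \ref{matching} divides all but one of the strands into canceling pairs. We show that no two of these pairs are interlaced.

Suppose that two of them are. Number their arms $1,2,3,4$ in cyclic order, let $a_1$ and $a_2$ be the absolute values of their parameters, and let $X^\circ$ be the complement of the four arms in $Z$. Since $H_1(X^\circ)$ is finite, the first Chern class identifies characters of $\pi$ with torsion classes in $H^2(X^\circ)$. The same holds on the four lens spaces that link the arms.

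The neighborhoods of the arms are simply connected. Consequently $H^2(Z)\to H^2(X^\circ)$ is onto, and torsion classes of $Z$ restrict to zero on the lens spaces. A class on $Z$ becomes torsion on $X^\circ$ exactly when its image in $\Z^b$ lies in the rational span of the removed spheres. By Lemma \ref{matching}, the two arms of a pair rationally span one block. So these are the classes supported on two particular blocks.

Modulo the removed spheres, the integer vectors on these two blocks are generated by one basis vector from each. A basis vector in the block of the pair $\{1,3\}$ is orthogonal to arms 2 and 4. It has intersection number 1 with the sphere of weight $a_1$, so it restricts to a generator on the link of that sphere.

The corresponding character is trivial on $x_2$ and $x_4$, and it takes one of $x_1,x_3$ to a primitive $a_1$th root of unity. By \eqref{presentation}, its values on $x_1$ and $x_3$ are inverse to each other. The same is true for the other pair. Therefore the values of the characters of $\pi$ on $(x_1,\dots,x_4)$ form exactly the set
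\[
\{(\alpha,\beta,\alpha^{-1},\beta^{-1}):\alpha^{a_1}=\beta^{a_2}=1\}.
\]
This violates the Interlacing Condition.

So the pairs can be drawn as disjoint chords of a circle on which the strands of $K_1$ are marked, with one strand unmatched. Choose a chord whose side not containing the unmatched strand is innermost. Its endpoints are an adjacent canceling pair. Deleting this pair and repeating shows that $K_1$ is simple ribbon. The same argument applies to every $K_s$. \qed

\section{Proof of Theorem \ref{montesinos}}\label{sec:montesinos}

Suppose that the sum of $n$ copies of $K$ is slice. Mirror $K$ so that $\hat e<0$, and take $K_1=\dots=K_n=K$. Let $p$ and $p'$ be the primes belonging to the first and second pairs. They are distinct.

A homomorphism $H_1(Y_s)\to\Z/p$ kills the regular fiber, because some exceptional fiber has order divisible by $p$. It then kills the loops around all cone points outside the first pair. These homomorphisms therefore form a group of order $p$, and they all factor through the group \eqref{presentation} of the first pair. Let $\chi_s$ be a generator, regarded as a character of $H_1(Y)$. It follows that the $p$-primary part of $H_1(Y_s)$ is cyclic, say of order $p^e$.

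Let $G\cong(\Z/p^e)^n$ be the $p$-primary part of $\Hom(H_1(Y),U(1))$, written additively. Let $H\subset G$ consist of the characters that extend over $W$. As $W$ is a rational homology ball, $H=H^\perp$ for the linking form. We claim that $\chi_1\in H$.

Let $\chi=\sum c_s\chi_s$ lie in the subgroup $H[p]$ of elements of $H$ killed by $p$. Remove from $Z$ the first pair of arms in each of the $n$ summands. Then $\chi$ extends over both $P^\circ$ and $W$, so it extends to a character of $\pi$. By \eqref{presentation}, every character of $\pi$ takes inverse values on the two generators of each pair.

Apply Theorem \ref{extension} with all $n_i=p$, with $\gamma=1$, and with $\rho_0=\chi\oplus1$. Take $U_1=\rho_0(x_1)$, and for $s>1$ obtain $U_s$ by exchanging the two diagonal entries of $\rho_0(x_s)$. The first entry of the resulting diagonal representation is a character of $\pi$ that restricts to $c_1\chi_1$ on $Y$. Hence $c_1\chi_1\in H$.

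If $\chi_1\notin H$, it follows that $c_1=0$ for every element of $H[p]$. A generator $g$ of the first factor of $G$ then lies in
\[
H[p]^\perp=H^\perp+G[p]^\perp=H+pG .
\]
So $p^{e-1}g\in H$. This is a nonzero multiple of $\chi_1$, which is a contradiction. The claim is proved, and the same argument applies to $p'$.

Now remove only the four arms of the two pairs in $P_1$, numbered in cyclic order, and take $n_1=p$ and $n_2=p'$. By the claim, every quadruple $(\alpha,\beta,\alpha^{-1},\beta^{-1})$ with $\alpha^p=\beta^{p'}=1$ is realized by an admissible character. Conversely, for an admissible character $\chi$, the number $\chi(x_1x_3)=\chi(x_2x_4)^{-1}$ is both a $p$th and a $p'$th root of unity, so it equals 1. This violates the Interlacing Condition, and the proof is complete. \qed

\end{document}
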